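\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\pro}[2]{\langle #1, #2 \rangle}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\cal E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Monotone polytopes with long edges\\ and the star Ewald condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The star Ewald condition decides whether McDuff's probes displace all
non-central fibres of a monotone toric manifold. It holds for deeply
monotone polytopes, and it was open whether it holds as soon as no face
is a unimodular triangle. We show that it does not. More precisely, the
smallest dimension of a counterexample whose edges all have length at
least $r$ lies between $5r-4$ and $5r+1$. We also show that the covering
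radius of monotone polytopes is unbounded.
\end{abstract}

\section{Introduction and main results}

Smooth toric Fano varieties, and monotone symplectic toric manifolds,
correspond to monotone polytopes. Several questions about these spaces
lead to the lattice points that such a polytope shares with its
negative, see \cite{Ewa88,Pay09,McD11,CPS}.

Let $M\cong\Z^n$ and $N$ be dual lattices. A polytope
\[
P=\{u\in M_\R \;:\; \pro{\eta_i}{u}\ge-1 \text{ for all } i\in I\}
\]
with facets $F_i$ and inner normals $\eta_i\in N$ is \emph{monotone} if
the normals of the facets through any vertex form a basis of $N$. We put
$m:=|I|$. Then $\rho:=m-n$ is the Picard number of the associated toric
variety $X_P$. Ewald's conjecture \cite{Ewa88} predicts that
\[
\E(P):=P\cap(-P)\cap M
\]
contains a lattice basis.

McDuff \cite{McD11} introduced a version of this property that is
adapted to the faces. For a non-empty proper face $F$ let
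$J(F):=\{i\in I : F\subseteq F_i\}$. Then $P$ satisfies the \emph{star
Ewald condition} if for every such $F$ there is a point
$\lambda\in\E(P)$ with
\begin{equation}\label{star}
\pro{\eta_i}{\lambda}=-1 \text{ for one } i\in J(F),\qquad
\pro{\eta_j}{\lambda}=0 \text{ for all other } j\in J(F).
\end{equation}
By \cite[Theorem 1.2]{McD11} this holds if and only if every toric fibre
except the central one can be displaced by a probe.

The condition is not always satisfied. A computer search by Paffenholz
produced the first counterexamples in dimension six, see
\cite{McD11,CPS}. On the positive side, Crespo, Pelayo and Santos
\cite{CPS} proved it for \emph{deeply monotone} polytopes, those that
contain at each vertex the parallelepiped spanned by the primitive edge
vectors. Tu \cite{Tu24} extended this to all $P$ whose normals form a
unimodular system; see \cite{Tu26} for a recent account.

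In \cite{CPS} the deeply monotone polytopes appear inside the larger
class of \emph{UT-free} polytopes, in which no two-dimensional face is a
unimodular triangle. Whether the star Ewald condition holds throughout
this class has, to our knowledge, remained open. Two remarks put the question in a quantitative form.
\begin{itemize}
\item If all edges of $P$ have lattice length at least two, then $P$ is
UT-free.
\item The minimal edge length of $P$ is the pseudo-index of $X_P$, and
the greatest common divisor of the edge lengths is its minimal Chern
number.
\end{itemize}
So we ask how long the edges must be to force the star Ewald condition.
No constant length suffices: the threshold is $n/5+O(1)$.

\begin{theorem}\label{thm:main}
Let $r\ge1$ be an integer.
\begin{enumerate}
\item For every $n\ge5r+1$ there is an $n$-dimensional monotone polytope
with $\rho=3$ and all edges of length at least $r$ that violates the
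star Ewald condition. For $n=5r+1$ the greatest common divisor of its
edge lengths is $r$.
\item Let $P$ be an $n$-dimensional monotone polytope with all edges of
length at least $r$. If $n\le5r-5$, or if $n\le5r$ and $\rho\le3$, then
$P$ satisfies the star Ewald condition.
\end{enumerate}
\end{theorem}

The case $r=2$ answers the question above: there is a UT-free
counterexample in every dimension $n\ge11$. By McDuff's theorem, every
$r$ is the minimal Chern number of a monotone toric manifold with a
non-central fibre that no probe displaces. For $\rho\le3$ the theorem is
sharp. For $\rho\ge4$ it leaves the five dimensions $5r-4\le n\le5r$
undecided. It does not decide Ewald's conjecture itself.

There is a second strengthening of Ewald's property. By
\cite[Theorem 1.2]{Pay09}, $X_P$ is diagonally split at $2$ if and only
if the interior of $P\cap(-P)$ meets every class in $\frac12M/M$. We show
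that this can fail for arbitrarily long edges, even if $P\cap(-P)$ is
replaced by an arbitrary fixed multiple of $P$.

\begin{theorem}\label{thm:cover}
For all integers $r,C\ge1$ there are a monotone polytope $P$ of dimension
$(8rC+2r)^{2C+2}-1$, with all edges of length at least $r$, and a point
$\xi\in\frac12M$ such that $(\xi+M)\cap CP=\emptyset$.
\end{theorem}

Hence the covering radius of $n$-dimensional monotone polytopes can grow
at least like $\log n/\log\log n$.

The polytopes in Theorem~\ref{thm:main}(1) arise from a pentagon by
repeating its facets, that is, by the wedge construction or canonical
extension of \cite{Ewa86}. For part (2) we look at a vertex that
minimizes the sum of the distances to all facets, as in Casagrande's
proof of the toric Mukai conjecture \cite{Cas06}. If there are few
facets, then every edge at this vertex approaches only one of them, and
$X_P$ is a tower of projective bundles. This reduces the problem to
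$\rho\le3$. The proof of Theorem~\ref{thm:cover} is modelled on Hoffman's
tree example in discrepancy theory, see \cite{Mat99}.

\section{Proofs of the theorems}

We identify $u\in M_\R$ with the vector of its values
$u_i:=\pro{\eta_i}{u}$ in $\R^I$. Any $\rho$ independent linear relations
among the $\eta_i$ then cut out $M_\R$. Since the $\eta_i$ contain a
lattice basis, $M=M_\R\cap\Z^I$. Thus $\E(P)$ is the set of solutions of
these relations with entries in $\{-1,0,1\}$.

\begin{definition}
\begin{itemize}
\item[]
\item The \emph{height} of $u$ over $F_i$ is $h_i(u):=u_i+1$.
\item For $X\subseteq I$ we write $\eta(X):=\sum_{i\in X}\eta_i$ and
$u(X):=\sum_{i\in X}u_i$.
\item The \emph{degree} of a relation $\eta(Q)=\sum_kc_k\eta_k$ with
$c_k\in\Z_{\ge0}$ is $|Q|-\sum_kc_k$.
\item $P$ is a \emph{tower} if there is a partition
$I=Q_1\sqcup\dots\sqcup Q_\rho$ such that each $Q_j$ satisfies a relation
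$\eta(Q_j)=\sum_kc_{jk}\eta_k$ of positive degree, where $k$ runs through
$Q_1\cup\dots\cup Q_{j-1}$.
\end{itemize}
\end{definition}

In terms of heights, a relation of degree $d$ reads
\begin{equation}\label{heights}
\sum_{i\in Q}h_i=d+\sum_kc_kh_k .
\end{equation}
Now let $w,w'$ be adjacent vertices, and let $e$ be the primitive vector
pointing from $w$ to $w'$. Exactly one facet $F_i$ contains $w'$ but not
$w$. Smoothness at $w'$ gives $e_i=-1$, so the edge has length $h_i(w)$.

\begin{lemma}\label{lemma:edges}
All edges of $P$ have length at least $r$ if and only if every non-zero
height of every vertex is at least $r$. In this case a relation
$\eta(Q)=\sum_kc_k\eta_k$ has degree at least $r$, provided that the
facets indexed by $Q$ have no common point while those with $c_k>0$ do.
\end{lemma}

\begin{proof}
Edge lengths are heights, which gives one implication. Conversely, if
$h_i(w)>0$, then $h_i$ decreases along some edge at $w$, and it does so
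by at least the length of this edge. For the last claim evaluate
\eqref{heights} at a vertex lying on all $F_k$ with $c_k>0$.
\end{proof}

\begin{lemma}\label{lemma:tower}
Towers satisfy the star Ewald condition.
\end{lemma}

\begin{proof}
Let $J=J(F)$. By \eqref{heights}, $J$ contains no $Q_j$. Take the largest
$j$ with $J\cap Q_j\ne\emptyset$. Let $\lambda$ be $-1$ at one element of
$J\cap Q_j$, let it be $1$ at one element of $Q_j\setminus J$, and let it
vanish on the rest of $Q_1\cup\dots\cup Q_j$. Then the first $j$
relations hold.

For $l>j$, in increasing order, the $l$-th relation prescribes an integer
value of $\lambda(Q_l)$. Its absolute value is less than $|Q_l|$, because
the degree is positive. So it can be attained with entries in
$\{-1,0,1\}$. The resulting $\lambda$ satisfies \eqref{star}.
\end{proof}

The next lemma is the main step towards the lower bound.

\begin{lemma}\label{lemma:few}
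If all edges of $P$ have length at least $r$ and $m<(\rho+1)r$, then $P$
is a tower.
\end{lemma}

\begin{proof}
Let $w$ be a vertex that minimizes $H:=\sum_{i\in I}h_i$, and put
$\sigma:=J(w)$. The primitive edge vectors $e^k$, $k\in\sigma$, at $w$
form the basis dual to $(\eta_k)_{k\in\sigma}$. We have
\[
\sum_{i\notin\sigma}h_i(w)=H(w)\le H(0)=m<(\rho+1)r .
\]
There are $\rho$ summands, each at least $r$ by Lemma~\ref{lemma:edges}.
Hence $h_i(w)<2r$ for all $i$.

Let $k\in\sigma$, and let $w'$ be the other end of the edge in direction
$e^k$. If $e^k_i<0$, then $h_i(w')<2r-r=r$, so $h_i(w')=0$. Therefore
$e^k$ has exactly one negative entry. This entry is $-1$, and we denote
its position by $i(k)\notin\sigma$.

The $\rho$ sets $Q_i:=\{i\}\cup\{k\in\sigma : i(k)=i\}$, for
$i\notin\sigma$, partition $I$. The expansion
$\eta_i=\sum_{k\in\sigma}e^k_i\eta_k$ becomes
\[
\eta(Q_i)=\sum_{k\in\sigma\setminus Q_i}e^k_i\,\eta_k ,
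\]
with non-negative coefficients. Evaluating \eqref{heights} at $w$ shows
that this relation has degree $h_i(w)>0$.

It remains to order the $Q_i$. Draw an arrow $i(k)\to i$ whenever
$i\notin\sigma$ and $e^k_i>0$. Suppose that there is a simple directed
cycle, with arrows given by $k_1,\dots,k_s$. In
$e:=e^{k_1}+\dots+e^{k_s}$ the entry $-1$ of each summand is compensated
by a positive entry of its predecessor in the cycle. So $e\ne0$ has no
negative entry, which is impossible since $P$ is bounded. Hence the
$Q_i$ can be ordered so that all arrows point forward.
\end{proof}

For small Picard number we use the classifications of Kleinschmidt and
Batyrev, in the following form.

\begin{lemma}[{\cite{Kle88}, \cite[Theorems 4.3, 5.7 and 6.6]{Bat91}}]
\label{lemma:batyrev}
Let $P$ be monotone with $\rho\le3$, and not a tower. Then $\rho=3$, and
$I$ has a partition into non-empty sets $X_\alpha$, $\alpha\in\Z/5\Z$,
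such that the minimal sets of facets without a common point are the
$X_\alpha\cup X_{\alpha+1}$. Moreover, there are $c_i\in\Z_{\ge0}$ with
\begin{equation}\label{five}
\begin{aligned}
\eta(X_0)+\eta(X_1)&=\eta(X_3)+\textstyle\sum_{i\in X_2\cup X_3}c_i\eta_i,\\
\eta(X_1)+\eta(X_2)&=\eta(X_4),\\
\eta(X_3)+\eta(X_4)&=\eta(X_1),
\end{aligned}
\end{equation}
and in each relation the facets occurring on the right have a common
point.
\end{lemma}

Our examples will be given by equations for their heights. We write
$\mathbf 1$ for the all-ones vector.

\begin{lemma}\label{lemma:build}
Let $A$ be an integer $\rho\times m$ matrix such that
$P':=\{h\in\R^m_{\ge0} : Ah=A\mathbf 1\}$ is bounded. Assume that every
coordinate vanishes at some vertex, and that at each vertex the columns
belonging to the non-zero coordinates form a basis of $\Z^\rho$. Then
$P'-\mathbf 1$ is monotone for the lattice $\ker A\cap\Z^m$, with heights
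$h_1,\dots,h_m$.
\end{lemma}

\begin{proof}
At each vertex exactly $m-\rho$ coordinates vanish. On $\ker A$ the other
coordinates are integral linear combinations of these. So the vanishing
coordinates form a basis of the dual lattice, and each defines a facet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Write $n=5r+1+q$. Take disjoint sets $X_0,\dots,X_4$ of sizes
\[
1,\quad r+2,\quad 2r-1+q,\quad 1,\quad 2r+1 ,
\]
so that their union $I$ has $n+3$ elements. For $h\in\R^I$ put
$s_\alpha:=\sum_{i\in X_\alpha}h_i$. Let $P'$ consist of all $h\ge0$ with
\[
s_0+s_1=3s_3+r,\qquad s_1+s_2=s_4+r+q,\qquad s_3+s_4=s_1+r .
\]
These equations hold for $h=\mathbf 1$. In the coordinates $(s_1,s_3)$,
the possible vectors $s$ form the pentagon
\[
0\le s_3\le2r+q,\qquad \max(0,s_3-r)\le s_1\le3s_3+r .
\]
Its vertices $(s_0,\dots,s_4)$ are
\[
\begin{array}{c}
(r,\,0,\,2r+q,\,0,\,r),\qquad (0,\,r,\,2r+q,\,0,\,2r),\\[2pt]
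(0,\,7r+3q,\,0,\,2r+q,\,6r+2q),\\[2pt]
(6r+2q,\,r+q,\,0,\,2r+q,\,0),\qquad (4r,\,0,\,r+q,\,r,\,0).
\end{array}
\]
A vertex of $P'$ has at most three non-zero coordinates. Every point of
the pentagon has at least three, with equality only at its vertices. So
the vertices of $P'$ are obtained from the five vectors above by
concentrating each $s_\alpha$ in one element of $X_\alpha$.

The columns of the system that belong to $X_0,\dots,X_4$ are
\[
(1,0,0),\quad(1,1,-1),\quad(0,1,0),\quad(-3,0,1),\quad(0,-1,1).
\]
For each of the five supports $024$, $124$, $134$, $013$, $023$ their
determinant is $\pm1$. By Lemmas~\ref{lemma:build} and \ref{lemma:edges},
$P:=P'-\mathbf 1$ is monotone of dimension $n$, with all edges of length
at least $r$. For $q=0$ all heights of vertices are divisible by $r$, and
there is an edge of length $r$ over the first two vertices of the
pentagon.

Let $F$ be the face of $P$ over the last vertex. Then $J(F)=X_1\cup X_4$,
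and we write $X_0=\{a\}$, $X_3=\{b\}$. Every $\lambda\in M$ satisfies
\[
\lambda_b=\lambda(X_1)-\lambda(X_4),\qquad
\lambda_a=3\lambda_b-\lambda(X_1)=2\lambda(X_1)-3\lambda(X_4).
\]
Under \eqref{star} the pair $(\lambda(X_1),\lambda(X_4))$ is $(-1,0)$ or
$(0,-1)$. So $\lambda_a\in\{-2,3\}$, and $\lambda\notin\E(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Assume that $P$ has a face $F$ for which no $\lambda\in\E(P)$ satisfies
\eqref{star}, and put $J:=J(F)$. By Lemma~\ref{lemma:tower}, $P$ is not a
tower. If $\rho\ge4$, then Lemma~\ref{lemma:few} yields
\[
n=m-\rho\ge(\rho+1)(r-1)+1\ge5r-4 .
\]
So it suffices to prove $n\ge5r+1$ in the situation of
Lemma~\ref{lemma:batyrev}.

Put $p_\alpha:=|X_\alpha|$ and $c:=\sum_ic_i$. By Lemma~\ref{lemma:edges}
the degrees
\[
d_1=p_0+p_1-p_3-c,\qquad d_2=p_1+p_2-p_4,\qquad d_3=p_3+p_4-p_1
\]
of the relations \eqref{five} are at least $r$. Hence
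\begin{equation}\label{count}
m=d_1+d_2+2d_3+p_1+c\ge4r+p_1+c .
\end{equation}
By \eqref{five}, a vector $\lambda\in\Z^I$ lies in $M$ if and only if
\begin{equation}\label{lattice}
\lambda(X_4)-\lambda(X_1)=\lambda(X_2)=-\lambda(X_3),\qquad
\lambda(X_0)+\lambda(X_4)=\sum_ic_i\lambda_i .
\end{equation}
Below, all entries of $\lambda$ that we do not specify are zero.

If $J$ met one of $X_0,X_1,X_4$ without containing it, then entries $-1$
and $1$ inside this set would give \eqref{star}. So each of these three
sets is contained in $J$ or disjoint from it. Since $J$ contains neither
$X_0\cup X_1$ nor $X_4\cup X_0$, three cases remain.
\begin{itemize}
\item \underline{$J$ contains exactly one of $X_0,X_1,X_4$:}
Let $\lambda$ be $-1$ at one element of $X_0$, and $1$ at one element
each of $X_1$ and $X_4$. Then \eqref{lattice} holds, and $\lambda$ or
$-\lambda$ satisfies \eqref{star}. This contradicts the choice of $F$.

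\item \underline{$J\subseteq X_2\cup X_3$:}
Choose $i\in J$ and $j\in(X_2\cup X_3)\setminus J$. Put $\lambda_i=-1$
and $\lambda_j=1$, so that $z:=\lambda(X_2)=-\lambda(X_3)$ lies in
$\{-1,0,1\}$. We have
\[
p_0+p_4=c+d_1+d_3\ge c,\qquad p_0+p_1-1=c+d_1+p_3-1\ge c .
\]
As $|c_j-c_i|\le c$, we can write $c_j-c_i=x+y$ with integers
$|x|\le p_0$ and $|y|\le\min(p_4,p_1-1)$. Using entries in $\{-1,0,1\}$
we arrange $\lambda(X_0)=x$, $\lambda(X_4)=y$ and $\lambda(X_1)=y-z$.
Then \eqref{lattice} and \eqref{star} hold, which is again impossible.

\item \underline{$X_1\cup X_4\subseteq J$:}
Now $X_0\cap J=\emptyset$, and there are $i\in X_2\setminus J$ and
$j\in X_3\setminus J$. Let $\lambda$ be $-1$ at one element of $X_1$, and
put $\lambda_i=1$, $\lambda_j=-1$. Then \eqref{star} holds, and
\eqref{lattice} only asks for $\lambda(X_0)=c_i-c_j$. By the choice of
$F$ this cannot be achieved with entries in $\{-1,0,1\}$. Therefore
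\[
c\ge|c_i-c_j|\ge p_0+1\ge2,\qquad p_1=d_1+p_3+c-p_0\ge r+2 .
\]
By \eqref{count} we get $m\ge5r+4$, that is, $n\ge5r+1$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Put $a:=8rC$ and $k:=a+2r$. Consider the complete $k$-ary tree whose
leaves have level $0$ and whose root has level $2C+2$. Let $I$ be the set
of nodes other than the root. For an inner node $\nu$ let $Q_\nu$ be the
set of its children. We define $M_\R\subseteq\R^I$ by
\[
u(Q_{\mathrm{root}})=0,\qquad
u(Q_\nu)=a\,u_\nu\quad\text{for all other inner nodes }\nu,
\]
and we set $M:=M_\R\cap\Z^I$ and $P:=\{u\in M_\R : u\ge-\mathbf 1\}$. The
dimension is $k^{2C+2}-1$.

The heights sum to $k$ over $Q_{\mathrm{root}}$, and to $2r+ah_\nu$ over
every other $Q_\nu$. So $P$ is bounded, and its vertices are given by the
choices of one non-zero height in each $Q_\nu$. These heights are at
least $2r$, and the corresponding columns form a unitriangular matrix. By
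Lemmas~\ref{lemma:build} and \ref{lemma:edges}, $P$ is monotone with all
edges of length at least $2r$.

Since $a$ and $k$ are even, we can choose $\xi\in M_\R$, from the root
downwards, such that $\xi_\nu\in\frac l2+\Z$ for every $\nu\in I$ of
level $l$. Then $\xi\in\frac12M$. Suppose that $u\in(\xi+M)\cap CP$. We
claim that
\[
u_\nu\ge b_l:=-C+\tfrac l2\qquad\text{for every }\nu\in I\text{ of level }l .
\]
For $l=0$ this holds because $u\in CP$. If it holds at level $l$, and
$\nu\in I$ has level $l+1$, then
\[
u_\nu\ge\frac ka\,b_l=b_l+\frac{b_l}{4C}\ge b_l-\frac14 .
\]
Since $u_\nu\in b_l+\frac12+\Z$, it follows that
$u_\nu\ge b_l+\frac12=b_{l+1}$. In particular $u_\nu\ge\frac12$ for all
children of the root. This contradicts $u(Q_{\mathrm{root}})=0$.
\end{proof}

\end{document}
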